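\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathcal C}
\newcommand{\mc}{\mathcal H}
\newcommand{\Ob}{\overline\Omega}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dv}{div}

\title{A Direct Construction of Area Minimizing Sets\\
of Given Volume in a Convex Set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Let $\Omega\subset\R^n$, $n\ge2$, be a bounded convex open set and let $0<v<|\Omega|$. A set $E\subset\Ob$ with $|E|=v$ is called a \emph{minimizer} if
\[
P(E)\le P(F)\qquad\text{for all }F\subset\Ob\text{ with }|F|=v,
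\]
where $P$ is the perimeter in $\R^n$. Stredulinsky and Ziemer [SZ] studied minimizers under the following \emph{great circle condition}.
\begin{equation}\label{gc}
\parbox{.8\textwidth}{For some largest ball $B\subset\Ob$ and some hyperplane through its center, the intersection of the hyperplane with $\partial B$ lies in $\partial\Omega$.}
\end{equation}
Let $H_\Omega$ be the union of all largest balls in $\Ob$. Their main theorem says that for $v\ge|H_\Omega|$ the minimizer is unique and convex, and has $C^{1,1}$ boundary. These minimizers increase with $v$, and their boundaries do not meet in $\Omega$. For $|B|<v\le|H_\Omega|$ every minimizer is the convex hull of two largest balls. We give a short proof of this result, Theorem \ref{main} below, with no smoothness or strict convexity assumption on $\Omega$.

The proof in [SZ] starts from an unknown minimizer. It needs interior regularity theory and the dimension of the singular set, regularity for obstacle problems, a degree argument for currents, the weak Harnack inequality, analytic continuation, and an approximation of $\Omega$ by smooth strictly convex sets satisfying \eqref{gc}. Later, Rosales [R] treated convex bodies of revolution. Alter, Caselles, Chambolle and Novaga [ACC], [CCN], [AC] obtained uniqueness and convexity in any convex set once $v$ is at least the volume of its Cheeger set. In general this leaves out an interval of volumes above $|H_\Omega|$.

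We start instead from a candidate: the largest convex body $K_\lambda\subset\Ob$ whose mean curvature is at most $\lambda$. Convexity, regularity and strict nesting follow quickly from the definition. One integration by parts, combined with the isoperimetric inequality, then shows that $K_\lambda$ is the only minimizer of its volume. None of the tools listed above is needed, and neither is an existence theorem for minimizers. The construction of $K_\lambda$ does not use \eqref{gc}, so it also leads to the planar theorem of [SZ], in which \eqref{gc} is dropped.

Several ingredients are borrowed. The construction is a form of Perron's method. That curvature bounds pass to convex hulls is an idea found in [SZ, Theorem 3.3] and, for viscosity supersolutions, in [ALL]. Support functions were used in [AC] to control mean curvature along Minkowski combinations, and mean curvature bounds were passed to Hausdorff limits there. Inclusions like \eqref{incl} are proved in [GPS] for volumes at least that of the Cheeger set. Calibrating a graph by its vertically translated normal is classical. The choice of the set $T$ in Theorem \ref{ineq} comes from the proof of [SZ, Theorem 3.4]. The planar argument rests on the classical proof of Bonnesen's inequality by inner parallel sets; see [LS] for more general planar domains. No result of [SZ] is used, and references to it follow the numbering of the arXiv version.

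\section{Notation and Preliminaries}

We put $m=n-1$ and write points of $\R^n$ as $(x,z)\in\R^m\times\R$. Sets of finite perimeter that differ by a null set are identified. The reduced boundary of $F$ is $\partial^*F$, its exterior normal is $\nu_F$, and $\sigma$ is $m$-dimensional Hausdorff measure. We use three standard facts about bounded sets of finite perimeter [M]. The first is
\begin{equation}\label{sub}
P(F\cup G)+P(F\cap G)\le P(F)+P(G).
\end{equation}
The second is the isoperimetric inequality: balls, and only balls, have least perimeter for their volume. The third is the Gauss--Green formula $\int_F\dv X=\int_{\partial^*F}X\cdot\nu_F\,d\sigma$ for Lipschitz vector fields $X$.

For convex sets we refer to [S]. A \emph{body} is a compact convex set with nonempty interior. Its support function is $h_K(\xi)=\max_{y\in K}y\cdot\xi$. Minkowski sums correspond to sums of support functions, and $\conv(K\cup L)$ corresponds to $\max(h_K,h_L)$. Convergence of bodies means uniform convergence of support functions on the unit sphere. Mean curvature, denoted by $\mc_K$, is the sum of the principal curvatures, so that it equals $m$ for a unit ball.

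An \emph{ovaloid} is a body with smooth boundary and positive principal curvatures. By [S, \S2.5], a positively $1$-homogeneous function $h$ is the support function of an ovaloid $K$ exactly when it is smooth off the origin and
\[
R_K(\nu):=D^2h(\nu)|_{\nu^\perp}
\]
is positive definite for every unit vector $\nu$. The mean curvature at the point with exterior normal $\nu$ is then
\[
\mc_K(\nu)=\tr R_K(\nu)^{-1}.
\]
On positive definite matrices we have $e\cdot R^{-1}e=\max_y(2e\cdot y-y\cdot Ry)$, and therefore
\begin{equation}\label{tr}
R\mapsto\tr R^{-1}\quad\text{is convex, nonincreasing and homogeneous of degree }-1.
\end{equation}

\begin{definition}
For $\lambda>0$, let $\C_\lambda$ be the class of bodies that are limits of ovaloids $K_j$ with $\limsup_j\max\mc_{K_j}\le\lambda$.
\end{definition}

These classes increase with $\lambda$.

\begin{lemma}\label{basic}
\textup{(i)} If $K_j\in\C_{\lambda_j}$ converge to a body $K$ and $\lambda_j\to\lambda$, then $K\in\C_\lambda$.

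\textup{(ii)} Let $K\in\C_\lambda$ and $L\in\C_\mu$. Then $y+sK\in\C_{\lambda/s}$ for $y\in\R^n$ and $s>0$, and $(1-t)K+tL\in\C_{(1-t)\lambda+t\mu}$ for $0\le t\le1$.

\textup{(iii)} If $K\in\C_\lambda$, then $\partial K$ is $C^{1,1}$ and $\mc_K\le\lambda$ almost everywhere on $\partial K$.
\end{lemma}

\begin{proof}
Part (i) follows by taking a diagonal sequence, and (ii) follows from \eqref{tr}.

For (iii), take ovaloids $K_j\to K$ as in the definition. Near any point of $\partial K$, in suitable coordinates, $\partial K_j$ and $\partial K$ are graphs over a fixed ball of convex functions $f_j\to f$ with uniformly bounded gradients. For large $j$ the principal curvatures of $K_j$ lie in $(0,\lambda+1)$, so the Hessians $D^2f_j$ are uniformly bounded. Hence $f\in C^{1,1}$ and $\nabla f_j\to\nabla f$ uniformly. The inequality $\dv\bigl(\nabla f_j/\sqrt{1+|\nabla f_j|^2}\bigr)\le\lambda+o(1)$ now passes to the limit in the sense of distributions.
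\end{proof}

\section{Main Results}

We scale $\Omega$ so that its largest balls have radius $1$, and let $B$ be one of them, centered at the origin. We first construct the sets $K_\lambda$, without assuming \eqref{gc}.

\begin{lemma}\label{hull}
Let $K\in\C_\lambda$. Then $\conv(K\cup L)\in\C_\lambda$ in each of the following cases:

\textup{(i)} $L$ is an ovaloid and $h_L<h_K$ on the set $N=\{\nu:\mc_L(\nu)\ge\lambda\}$;

\textup{(ii)} $L\in\C_\lambda$.
\end{lemma}

\begin{proof}
(i) Take ovaloids $K_j\to K$ as in the definition of $\C_\lambda$, and smooth the maximum of $h_{K_j}$ and $h_L$ by setting
\[
h_j=\tfrac12(h_{K_j}+h_L+\rho_j),\qquad
\rho_j(\xi)=\sqrt{(h_{K_j}-h_L)^2(\xi)+|\xi|^2/j^2}.
\]
Here $\rho_j$ is the Euclidean norm of the vector $(h_{K_j}-h_L,\ \xi/j)$, whose last $n$ components are linear in $\xi$. The chain rule and the convexity of the norm give
\[
D^2h_j\ge\theta_jD^2h_{K_j}+(1-\theta_j)D^2h_L,\qquad
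\theta_j=\frac12\Bigl(1+\frac{h_{K_j}-h_L}{\rho_j}\Bigr)\in(0,1).
\]
Thus $h_j$ is the support function of an ovaloid $M_j$, and $M_j\to\conv(K\cup L)$. By \eqref{tr},
\[
\mc_{M_j}\le\theta_j\mc_{K_j}+(1-\theta_j)\lambda\quad\text{off }N,
\qquad
\mc_{M_j}\le\mc_{K_j}/\theta_j\quad\text{on }N.
\]
Since $h_K>h_L$ on the compact set $N$, we have $\theta_j\to1$ uniformly there. Hence $\limsup_j\max\mc_{M_j}\le\lambda$.

(ii) Choose ovaloids $L_j\to L$ and numbers $\lambda_j\to\lambda$ with $\lambda_j>\lambda$ and $\mc_{L_j}<\lambda_j$. Part (i), with $N$ empty, gives $\conv(K\cup L_j)\in\C_{\lambda_j}$. Now apply Lemma \ref{basic}(i).
\end{proof}

\begin{theorem}\label{largest}
For each $\lambda\ge m$, among the members of $\C_\lambda$ contained in $\Ob$ there is one, $K_\lambda$, that contains all the others. In particular $H_\Omega\subset K_\lambda$. Moreover:

\textup{(i)} if $\lambda<\mu$, then $K_\lambda\subset K_\mu$ and $\partial K_\lambda\cap\partial K_\mu\subset\partial\Omega$;

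\textup{(ii)} $|K_\lambda|$ is continuous in $\lambda$ and tends to $|\Omega|$ as $\lambda\to\infty$;

\textup{(iii)} $\mc_{K_\lambda}=\lambda$ almost everywhere on $\partial K_\lambda\cap\Omega$.
\end{theorem}

\begin{proof}
Unit balls belong to $\C_\lambda$. By Blaschke's selection theorem and Lemma \ref{basic}(i), some member $K_\lambda\subset\Ob$ has greatest volume. By Lemma \ref{hull}(ii), it contains every other member lying in $\Ob$.

(i) Put $s=\lambda/\mu$. For each $y\in\Ob$, the body $(1-s)y+sK_\lambda$ lies in $\Ob$ and belongs to $\C_\mu$. Therefore
\begin{equation}\label{incl}
(1-s)\Ob+sK_\lambda\subset K_\mu.
\end{equation}
Writing $p=(1-s)p+sp$, we see that each $p\in K_\lambda$ lies in $K_\mu$, and is an interior point of $K_\mu$ if $p\in\Omega$.

(ii) By \eqref{incl}, $|K_\mu|\ge(1-m/\mu)^n|\Omega|$, which gives the limit. As $\mu\downarrow\lambda$, the bodies $K_\mu$ decrease to a body containing $K_\lambda$. It belongs to $\C_\lambda$, so it equals $K_\lambda$. This is continuity from the right. Continuity from the left at $\lambda>m$ follows from Lemma \ref{basic}(ii), which gives $(1-t)K_\lambda+tB\subset K_{\lambda-t(\lambda-m)}$.

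(iii) Write $K=K_\lambda$. By Lemma \ref{basic}(iii) and Rademacher's theorem, it suffices to rule out a point $p\in\partial K\cap\Omega$ at which the normal is differentiable and $\mc_K<\lambda$. For this step only, choose coordinates in which $p=0$ and $K$ is given near $p$ by
\[
z\ge\tfrac12x\cdot A_0x+o(|x|^2),\qquad A_0\ge0,\quad\tr A_0<\lambda.
\]
Choose a matrix $A>A_0$ with $\tr A<\lambda$, and consider the ellipsoid
\[
L=\{(x,z):x\cdot Ax+z^2/\varepsilon\le2z\}.
\]
It shrinks to $p$ as $\varepsilon\to0$. So for small $\varepsilon$ it lies in $\Omega$, and $L\setminus\{p\}$ lies in the interior of $K$. Thus $h_L(\nu)<h_K(\nu)$ for all unit vectors $\nu\ne-e_n$, while $\mc_L(-e_n)=\tr A<\lambda$. Hence $L$ satisfies the hypothesis of Lemma \ref{hull}(i). Since $N$ is compact, so does $L-te_n$ for small $t>0$. For such $t$, the convex hull of $K$ and $L-te_n$ is a member of $\C_\lambda$ in $\Ob$ that contains the point $-te_n\notin K$. This contradicts the maximality of $K$.
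\end{proof}

We now assume \eqref{gc}, with the great circle in the hyperplane $z=0$. Let $D$ be the open unit ball of $\R^m$ and let $Z=\overline D\times\R$. A supporting hyperplane of $\Omega$ at a point of the great circle must be tangent to $B$, so $\Ob\subset Z$. All largest balls are therefore centered on the $z$-axis, and any of them may serve as $B$. We call the convex hull of two unit balls centered on this axis a \emph{capsule}. In particular $H_\Omega$ is a capsule. Put
\[
J_\lambda(F)=P(F)-\lambda|F|.
\]

Let $K$ be any body with $C^{1,1}$ boundary such that $B\subset K\subset Z$. Over $D$ it has the form $-u_-(x)\le z\le u_+(x)$, where $u_\pm$ are positive, concave and locally $C^{1,1}$. Define
\[
X^\pm(x)=\nu_K(x,\pm u_\pm(x))=\frac{(-\nabla u_\pm,\pm1)}{\sqrt{1+|\nabla u_\pm|^2}},
\qquad
\kappa^\pm(x)=\mc_K(x,\pm u_\pm(x)).
\]
Regarded as fields independent of $z$, the $X^\pm$ satisfy $\dv X^\pm=\kappa^\pm\in L^\infty(D)$. The normal $\nu_K$ is continuous and equals $(x,0)$ on $\partial K\cap\partial Z$. Hence $X^\pm$ extend continuously to $Z$, with the value $(x,0)$ on $\partial Z$. Let $X=X^+$, $\kappa=\kappa^+$ where $z\ge0$, and $X=X^-$, $\kappa=\kappa^-$ where $z<0$. For $F\subset Z$ set
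\[
\delta(F)=\int_{\partial^*F}(1-X\cdot\nu_F)\,d\sigma.
\]
Then $\delta(F)\ge0$ because $|X|=1$, and $\delta(K)=0$.

\begin{lemma}\label{calib}
Let $F$ be a bounded set of finite perimeter with $B\subset F\subset Z$. Then for every $\lambda$,
\begin{equation}\label{id}
J_\lambda(F)-J_\lambda(B)=\delta(F)-\delta(B)-\int_{F\setminus B}(\lambda-\kappa).
\end{equation}
If $\delta(F)=0$, there are constants $b_\pm$ such that
\begin{equation}\label{slide}
F=\{(x,z):x\in D,\ -u_-(x)-b_-<z<u_+(x)+b_+\}.
\end{equation}
\end{lemma}

\begin{proof}
Let $F^\pm=(F\setminus B)\cap\{\pm z>0\}$. The closure of $F^\pm$ meets $\{z=0\}$ only in the great circle, so $X=X^\pm$ almost everywhere on $\partial^*F^\pm$. Apply the Gauss--Green formula on $F^\pm$ to the Lipschitz field $X^\pm(sx)$, $s<1$. As $s\uparrow1$, this field tends uniformly to $X^\pm$, and its divergence $s\kappa^\pm(sx)$ tends to $\kappa^\pm$ in $L^1(D)$. Adding the two resulting identities and using $\chi_F-\chi_B=\chi_{F^+}+\chi_{F^-}$, we get
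\[
\int_{\partial^*F}X\cdot\nu_F\,d\sigma-\int_{\partial B}X\cdot\nu_B\,d\sigma=\int_{F\setminus B}\kappa.
\]
This is equivalent to \eqref{id}.

If $\delta(F)=0$, then $\nu_F=X$ almost everywhere on $\partial^*F$. The $C^1$ change of variables $(x,z)\mapsto(x,t)$, $t=z-u_+(x)$, maps $D\times(0,\infty)$ onto the open set $W=\{x\in D,\ t>-u_+(x)\}$. It takes the upper part of $F$ to a set whose exterior normal in $W$ is almost everywhere $e_n$. So the characteristic function of this set has zero $x$-derivatives and nonpositive $t$-derivative in $W$. Since $W$ is convex, it is a nonincreasing function of $t$ alone. The set is bounded and has positive measure, so it equals $W\cap\{t<b_+\}$ for some $b_+\in\R$. The lower part of $F$ is treated in the same way. Since $F\supset B$, both $u_\pm+b_\pm$ are positive on $D$, and \eqref{slide} follows.
\end{proof}

\begin{theorem}\label{ineq}
Assume \eqref{gc} and let $\lambda\ge m$. If $F\subset\Ob$ has finite perimeter and $|F|\ge|B|$, then
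\[
J_\lambda(F)\ge J_\lambda(K_\lambda).
\]
If equality holds, then $F$ contains a largest ball and, with that ball as $B$, has the form \eqref{slide} for $K=K_\lambda$.
\end{theorem}

\begin{proof}
Use Lemma \ref{calib} with $K=K_\lambda$, and put $w=\lambda-\kappa$. By Lemma \ref{basic}(iii), $w\ge0$ almost everywhere in $Z$. If $(x,z)\in\Omega\setminus K$, the vertical segment from $(x,0)$ to $(x,z)$ lies in $\Omega$, so it crosses $\partial K$ at a point of $\Omega$. By Theorem \ref{largest}(iii), $w=0$ almost everywhere in $\Omega\setminus K$. Therefore \eqref{id} gives
\begin{equation}\label{a}
J_\lambda(K)=J_\lambda(B)-\delta(B)-\int_{\Omega\setminus B}w.
\end{equation}

Consider the capsule $T=B+[-d,d]e_n$. The volume $|F\cap T|$ is continuous in $d$, is at most $|B|$ for $d=0$, and equals $|F|$ for large $d$. Choose $d\ge0$ so that $|F\cap T|=|B|$. We have $\delta(T)=\delta(B)$, because $X^\pm$ do not depend on $z$ and $X=\nu_T$ on the cylindrical part of $\partial T$. Applying \eqref{id} to $F\cup T$ and to $T$ and subtracting, we obtain
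\begin{equation}\label{b}
J_\lambda(F\cup T)-J_\lambda(T)=\delta(F\cup T)-\delta(B)-\int_{F\setminus T}w.
\end{equation}
By \eqref{sub}, $J_\lambda(F)\ge J_\lambda(F\cap T)+J_\lambda(F\cup T)-J_\lambda(T)$. Together with \eqref{a} and \eqref{b}, this yields
\begin{equation}\label{key}
J_\lambda(F)-J_\lambda(K)\ \ge\ \bigl[P(F\cap T)-P(B)\bigr]+\delta(F\cup T)
+\Bigl[\int_{\Omega\setminus B}w-\int_{F\setminus T}w\Bigr].
\end{equation}
All three terms on the right are nonnegative: the first by the isoperimetric inequality, and the last because $F\setminus T\subset\Ob\setminus B$.

If $J_\lambda(F)=J_\lambda(K)$, the first term vanishes, so $F\cap T$ is a unit ball. Repeat the argument with this ball as $B$. We may then take $d=0$, so that $F\cup T=F$, and \eqref{key} gives $\delta(F)=0$. Lemma \ref{calib} completes the proof.
\end{proof}

We can now prove [SZ, Theorem 3.13], which includes the convexity and nesting results of [SZ, Theorems 3.10 and 3.11].

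\begin{theorem}\label{main}
Let $\Omega\subset\R^n$ be a bounded convex open set satisfying \eqref{gc}.

\textup{(i)} If $|B|\le v\le|H_\Omega|$ and $v<|\Omega|$, the minimizers of volume $v$ are exactly the convex hulls of two largest balls that have volume $v$.

\textup{(ii)} If $|H_\Omega|\le v<|\Omega|$, there is exactly one minimizer $E(v)$ of volume $v$. It equals $K_\lambda$ for some $\lambda\ge m$. In particular it is convex and has $C^{1,1}$ boundary, with mean curvature at most $\lambda$ almost everywhere and equal to $\lambda$ almost everywhere on $\partial E(v)\cap\Omega$.

\textup{(iii)} If $|H_\Omega|\le v<v'<|\Omega|$, then $E(v)\subset E(v')$ and $\partial E(v)\cap\partial E(v')\subset\partial\Omega$.
\end{theorem}

For $v\le|B|$ the minimizers are balls, by the isoperimetric inequality.

\begin{proof}
(i) First use Lemma \ref{calib} with $K=B$, for which $\kappa\equiv m$. It gives $J_m(K_m)-J_m(B)=\delta(K_m)\ge0$. Theorem \ref{ineq} gives the opposite inequality, $J_m(K_m)\le J_m(B)$. Hence $\delta(K_m)=0$, and \eqref{slide} shows that $K_m$ is a capsule. Since $H_\Omega\subset K_m\subset\Ob$, we conclude that
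\[
K_m=H_\Omega.
\]
All capsules have the same value of $J_m$, because the lateral area of a piece $\overline D\times[a,b]$ of $Z$ is $m$ times its volume. So by Theorem \ref{ineq}, every capsule in $\Ob$ is a minimizer, and there is one of each volume $v\in[|B|,|H_\Omega|]$. Any minimizer $F$ of such a volume therefore gives equality in Theorem \ref{ineq} with $\lambda=m$. As $K_m$ is a capsule, \eqref{slide} says that $F$ is a capsule.

(ii) By Theorem \ref{largest}(ii) and the identity $K_m=H_\Omega$, there is $\lambda\ge m$ with $|K_\lambda|=v$. By Theorem \ref{ineq}, $K_\lambda$ is a minimizer, and any other minimizer $F$ of volume $v$ has the form \eqref{slide}. Equality of the volumes forces $b_++b_-=0$, so $F$ is a translate of $K_\lambda$. Thus $F$ is a member of $\C_\lambda$ contained in $\Ob$. Hence $F\subset K_\lambda$, and so $F=K_\lambda$. The properties of the boundary are Lemma \ref{basic}(iii) and Theorem \ref{largest}(iii).

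(iii) If $E(v)=K_\lambda$ and $E(v')=K_\mu$, then $\lambda<\mu$, since $|K_\lambda|$ is nondecreasing. Apply Theorem \ref{largest}(i).
\end{proof}

It remains to remove \eqref{gc} in the plane, as in [SZ, Theorem 3.14]. Only here do we need two further facts. A bounded planar set $F$ of finite perimeter is a disjoint union of at most countably many indecomposable sets $F_i$ of positive measure, with $P(F)=\sum P(F_i)$ [ACMM]. The closed convex hull $G_i$ of the points of density one of $F_i$ satisfies $P(G_i)\le P(F_i)$ [FF].

\begin{theorem}
If $n=2$, the conclusions of Theorem \ref{main} hold for every bounded convex open set $\Omega$. Moreover, $K_\lambda$ is the union of all discs of radius $1/\lambda$ in $\Ob$.
\end{theorem}

\begin{proof}
Let $r=1/\lambda\le1$ and $C=\{y:y+rB\subset\Ob\}$. Discs of radius $r$ belong to $\C_\lambda$, so $C+rB\subset K_\lambda$. If an ovaloid has curvature at most $1/s$, then $h-s|\xi|$ is convex. Passing to the limit, $h_{K_\lambda}-r|\xi|$ is a support function, so $K_\lambda$ is a union of discs of radius $r$. Thus $K_\lambda=C+rB$. In particular $K_1=H_\Omega$, and for $r=1$ the set $C$ is a segment or a point. By Theorem \ref{largest}, it remains only to identify the minimizers.

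Define
\[
\varphi(a)=\inf_{0<s\le r}\Bigl(\frac as+\pi s\Bigr)=
\begin{cases}2\sqrt{\pi a},&0\le a\le\pi r^2,\\ a/r+\pi r,&a\ge\pi r^2.\end{cases}
\]
This function is strictly increasing. It is strictly subadditive on positive numbers, because $\varphi(a)/a$ is strictly decreasing.

Let $G\subset\Ob$ be a body, let $G^t=\{y:y+tB\subset G\}$, and let $s$ be the smaller of $r$ and the inradius of $G$. For $t<s$, the inclusion $G^t+tB\subset G$ gives $P(G^t)+2\pi t\le P(G)$, with equality only if $G=G^t+tB$. Since $G^r\subset C$, the coarea formula gives
\[
|G\setminus C|\le\int_0^sP(G^t)\,dt\le sP(G)-\pi s^2,
\qquad\text{so that}\qquad P(G)\ge\varphi(|G\setminus C|).
\]
Suppose that $P(G)=\varphi(|G\setminus C|)$ and $|G\setminus C|\ge\pi r^2$. Then $s=r$, and $G=G^t+tB$ for almost every $t<r$. Letting $t\uparrow r$, we find that $G$ is a union of discs of radius $r$.

Now let $E$ be $K_\lambda$ or, when $\lambda=1$, any convex hull of two largest discs. Steiner's formulas give $|E|-|C|\ge\pi r^2$ and $P(E)=\varphi(|E|-|C|)$. For $F\subset\Ob$ of finite perimeter with $|F|=|E|$,
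\[
P(F)\ge\sum_iP(G_i)\ge\sum_i\varphi(|G_i\setminus C|)\ge\varphi(|F\setminus C|)\ge\varphi(|E|-|C|)=P(E).
\]
So $E$ is a minimizer. If $F$ is also a minimizer, equality holds throughout. Each $|G_i\setminus C|$ is then positive, so there is only one hull $G\supset F$, and $|G\setminus C|=|F\setminus C|\ge\pi r^2$. By the previous paragraph, $G$ is a union of discs of radius $r$, whence $F\subset G\subset K_\lambda$. If $E=K_\lambda$, this gives $F=K_\lambda$. If $\lambda=1$, then $G$ is the convex hull of two largest discs, and $F=G$ because $|C|=0$.
\end{proof}

\end{document}
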